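\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\de}{\delta}
\newcommand{\tde}{\tilde\delta}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Pic}{Pic}

\title[Exceptional collections on toric Hassett spaces]{Invariant exceptional collections on certain toric Hassett spaces: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
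Castravet and Tevelev showed that the Hassett space with two markings of weight $\frac12+\eta$ and $n$ markings of weight $\frac1n$ carries a full exceptional collection permuted by $S_2\times S_n$. We give a short proof that treats odd and even $n$ together. It relies on Koszul complexes and on the formula for the cohomology of a toric line bundle, and needs neither GIT, nor windows, nor Losev--Manin spaces. We also correct the torsion part of the original collection, which is not exceptional for even $n\ge10$.
\end{abstract}

\maketitle

\section{Introduction}

The derived category of $\overline{\mathcal M}_{0,n}$ has a full exceptional collection whose members are permuted by $S_n$. This was conjectured by Manin and Orlov and established by Castravet and Tevelev in \cite{CTI,CTII,CT}. Their argument passes through Hassett's moduli spaces of weighted pointed rational curves \cite{Ha}, and \cite{CT} is devoted to one family of these spaces. The purpose of this note is to reprove the main theorem of \cite{CT} by elementary means.

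\begin{notn}
Let $N=\{1,\dots,n\}$ and $s=\lfloor\frac{n-1}2\rfloor$. We write $Z=Z_n$ for the Hassett space over $\CC$ of genus zero curves with two \emph{heavy} markings $0,\infty$ of weight $\frac12+\eta$, where $0<\eta\ll1$, and \emph{light} markings $i\in N$ of weight $\frac1n$. The group $S_2\times S_n$ acts on $Z$ by relabeling, and $\sigma$ denotes the generator of $S_2$.
\end{notn}

\begin{thm}[{\cite[Theorem 1.3]{CT}}]\label{main}
For every $n$, the category $D^b(Z_n)$ has a full exceptional collection whose objects are permuted by $S_2\times S_n$. Consequently, $K_0(Z_n)$ has a basis permuted by this group.
\end{thm}

As $Z_1$ is a point and $Z_2=\PP^1$, we assume from now on that $n\ge3$. The letter $T$ always stands for a subset of $N$ with exactly $n/2$ elements. Thus for odd $n$, sums over $T$ are zero and statements about $T$ are vacuous.

Let $\psi$ be the cotangent line bundle at the marking $\infty$. Let $\de_{i0}$, resp.\ $\de_{i\infty}$, be the divisor where the marking $i$ coincides with $0$, resp.\ $\infty$. Let $\de_T\cong\PP^s\times\PP^s$ be the divisor of curves with two components, marked by $T\cup\{\infty\}$ (first factor) and $T^c\cup\{0\}$ (second factor). We identify line bundles with divisor classes and put $x^\pm=\max(\pm x,0)$.

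\begin{defn}\label{L}
Given $E\subseteq N$ and $a\in\ZZ$, set $b=|E|-a$ and
\[
x_I=|E\cap I|-a=b-|E\setminus I|\qquad(I\subseteq N).
\]
Define line bundles on $Z$ by
\[
R_{E,a}=-a\psi-\sum_{i\in E}\de_{i\infty},\qquad L_{E,a}=R_{E,a}-\sum_Tx_T^+\,\de_T .
\]
The pair $(E,a)$ is \emph{balanced} if either $a,b\le n/4$ or $a,b>n/4$.
\end{defn}

\begin{defn}\label{B}
Let $n$ be even and $0\le k\le s$. We denote by $\cB_k$ the set of line bundles
\[
\cO(w-k,-k),\qquad \cO(-k,w-k)
\]
on $\PP^s\times\PP^s$, where $0\le w\le n/4$ if $k<n/4$, and $0\le w<n/4$ if $k\ge n/4$. We call the integer $w$ the \emph{width} of the bundle.
\end{defn}

Theorem \ref{main} follows from the next, more precise, statement.

\begin{thm}\label{explicit}
The following objects form a full exceptional collection in $D^b(Z_n)$ and are permuted by $S_2\times S_n$:
\begin{itemize}
\item first, if $n$ is even, the members of $\cB_1,\dots,\cB_s$ on all divisors $\de_T$, regarded as torsion sheaves on $Z_n$, ordered by decreasing $k$ and then by increasing width;
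\item then the line bundles $L_{E,a}$ with $(E,a)$ balanced, ordered by decreasing $|E|$.
\end{itemize}
Ties may be broken in any way. Moreover, there are no higher Ext groups between the line bundles.
\end{thm}

The line bundles are exactly those of \cite[Theorems 1.6 and 1.8]{CT}, where they are indexed by $E$ and $p=b-a$. Indeed, since $|E|+|p|=2\max(a,b)$ and $|E|-|p|=2\min(a,b)$, the inequalities imposed in both theorems say that $(E,a)$ is balanced. Our torsion sheaves generate the same subcategory as those of \cite[Theorem 1.8]{CT}, but in general they are different sheaves. Some change is necessary: for even $n\ge10$, the torsion sheaves listed there are not an exceptional collection in any order. See Remark \ref{compare}.

In \cite{CT}, the space $Z_n$ is presented as a GIT quotient of $(\PP^1)^n$ or of its blow-up, according to the parity of $n$. Exceptionality is deduced from the window theorem \cite{HL}, and fullness from the collection on the Losev--Manin space constructed in \cite{CTI}. For odd $n$, the variety $Z_n$ is a centrally symmetric toric Fano variety, and Ballard, Duncan and McFaddin \cite{BDM} gave another proof, using forbidden cones \cite{BH} for exceptionality and windows for fullness. A recent preprint of Wuebben \cite{Wu} treats all smooth toric Fano varieties by mirror symmetry. These two works do not cover even $n\geq4$, when $Z_n$ is not Fano.

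The simplification here has two sources. First, one inequality (Lemma \ref{estimate}) implies that every simplicial complex contributing to the cohomology of $L_{E,a}-L_{E',a'}$ is empty or contractible. Second, we generate all the $R_{E,a}$ from the balanced ones by an induction on $|a-b|$ in which no torsion sheaves occur. The missing torsion sheaves are obtained afterwards, by comparing the multiples of $\psi$ with their images under $\sigma$. In \cite{CT}, line bundles of four kinds and torsion sheaves are generated together, in a double induction.

Several ingredients are borrowed, although we prove what we need of them. The use of toric cohomology follows \cite{BDM}. The bundles $R_{E,a}$, the use of Koszul complexes of boundary divisors, the filtration of $R_{E,a}/L_{E,a}$, and the extra step needed when $4$ divides $n$ come from \cite[Section 4.3]{CT}. The sets $\cB_k$ are a form of Rennemo's symmetric Lefschetz collection on $\PP^s\times\PP^s$ \cite{Re} (see also \cite{Mi}). Pushing a Lefschetz collection forward from a divisor is a construction of Kuznetsov \cite[Proposition 4.1]{Ku}.

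\smallskip
\noindent{\bf Organization of paper.}
Section \ref{prelim} describes $Z_n$ as a toric variety and checks that the collection is invariant. Section \ref{proof} proves exceptionality and fullness, and ends with the comparison of the two torsion collections.

\section{Preliminaries on the spaces $Z_n$}\label{prelim}

By \cite[Theorem 2.1]{Ha}, $Z$ is an irreducible smooth projective variety of dimension $n-1$. In a stable curve, coinciding markings have total weight at most $1$, and a component with a single node carries weight greater than $1$. So $0\ne\infty$, and at most $s$ light markings lie at each heavy one. Every tail of a reducible curve needs a heavy marking and at least $n/2$ light ones. Hence the reducible curves are precisely those parametrized by the $\de_T$.

\begin{lemma}\label{toric}
The variety $Z$ is toric, with invariant prime divisors $\de_{i0}$, $\de_{i\infty}$ and $\de_T$.
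\begin{enumerate}
\item The divisors $\de_{i\infty}$ $(i\in I)$ and $\de_{j0}$ $(j\in J)$ have a common point if and only if $I\cap J=\emptyset$ and $|I|,|J|<n/2$. They have a common point on $\de_T$ if and only if, in addition, $I\subseteq T$ and $J\subseteq T^c$. The $\de_T$ are pairwise disjoint.
\item The classes $\psi$, $\de_{i\infty}$, $\de_T$ form a basis of $\Pic Z$, and for every $i\in N$
\begin{equation}\label{relation}
\psi=\de_{i0}-\de_{i\infty}+\sum_{T\not\ni i}\de_T .
\end{equation}
\item We have $\cO(\de_T)|_{\de_T}=\cO(-1,-1)$ and $L_{E,a}|_{\de_T}=\cO(x_T^-,x_T^+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Placing the light markings at points $t_i\in\PP^1\setminus\{0,\infty\}$ embeds the torus $\GG_m^n/\GG_m$ in $Z$. Choose a partition $N=I\sqcup\{g,h\}\sqcup J$ with $|I|=|J|=s$, where $g=h$ if $n$ is odd. Consider the affine space $\mathbb A^{n-1}$ with coordinates
\[
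y_i=t_g/t_i\quad(i\in I),\qquad z_j=t_j/t_h\quad(j\in J),\qquad q=t_h/t_g ,
\]
where $q=1$ is omitted if $n$ is odd. These coordinates form a basis of characters of the torus. Put $y_g=z_h=1$. Over $\mathbb A^{n-1}$, take the family of curves $u=qv$ of bidegree $(1,1)$ in $\PP^1\times\PP^1$, with heavy markings $(0,0)$, $(\infty,\infty)$ and light markings
\[
(u,v)=\Bigl(\frac1{y_i},\frac1{qy_i}\Bigr)\quad(i\in I\cup\{g\}),\qquad (u,v)=(qz_j,z_j)\quad(j\in J\cup\{h\}).
\]
Its fibers are stable and pairwise non-isomorphic, so by Zariski's main theorem it defines an open embedding $\mathbb A^{n-1}\hookrightarrow Z$. By the description of stable curves above, these charts cover $Z$. Hence $Z$ is toric. The coordinate hyperplanes $y_i=0$, $z_j=0$, $q=0$ are $\de_{i\infty}$, $\de_{j0}$, $\de_{I\cup\{g\}}$, which gives (1).

Let $t$ be the coordinate on $\PP^1$, so that $u=t/t_g$. The value at $\infty$ of $d(t_i/t)$ is a rational section of $\psi$. In the chart it is $t_i/t_g$ times the generator $d(1/u)$, and $t_i/t_g$ equals $1/y_i$ or $qz_i$. So its divisor is the right hand side $\Psi_i$ of \eqref{relation}, and $\operatorname{div}(t_i/t_j)=\Psi_i-\Psi_j$. This gives (2), because $\Pic Z$ is the group of invariant divisors modulo divisors of characters.

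The homogeneous coordinates on $\de_T=\PP^s\times\PP^s$ are $[y_i]_{i\in T}$ and $[z_j]_{j\notin T}$. Hence $\de_{i\infty}$ restricts to $\cO(1,0)$ for $i\in T$, $\de_{j0}$ restricts to $\cO(0,1)$ for $j\notin T$, and the remaining $\de_{i\infty},\de_{j0}$ miss $\de_T$. Restricting \eqref{relation} with $i\in T$ gives $\psi|_{\de_T}=\cO(-1,0)$. Restricting it with $i\notin T$ then gives $\cO(\de_T)|_{\de_T}=\cO(-1,-1)$. Thus $R_{E,a}|_{\de_T}=\cO(-x_T,0)$, and (3) follows.
\end{proof}

\begin{lemma}\label{symmetry}
We have $\sigma\psi=\sum_T\de_T-\psi$ and $\sigma L_{E,b}=L_{E,a}$. The collection in Theorem \ref{explicit} is permuted by $S_2\times S_n$.
\end{lemma}

\begin{proof}
The involution $\sigma$ exchanges $\de_{i0}$ with $\de_{i\infty}$, and maps $\de_T$ to $\de_{T^c}$, switching the two factors. So \eqref{relation} gives the formula for $\sigma\psi$, and also
\[
\sigma R_{E,b}=-b\Bigl(\sum_T\de_T-\psi\Bigr)-\sum_{i\in E}\Bigl(\psi+\de_{i\infty}-\sum_{T\not\ni i}\de_T\Bigr)=R_{E,a}-\sum_Tx_T\de_T ,
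\]
where $x_T$ refers to $(E,a)$. The coefficient of $\de_{T^c}$ in $L_{E,b}$ is $-(|E\setminus T|-b)^+=-x_T^-$. As $x_T+x_T^-=x_T^+$, we get $\sigma L_{E,b}=L_{E,a}$. Being balanced is symmetric in $a$ and $b$, and each $\cB_k$ is symmetric in the two factors. Invariance under $S_n$ is clear.
\end{proof}

\begin{lemma}\label{estimate}
If $(E,a)$ is balanced and $|I|\ge n/2$, then
\[
-n/4\le x_I\le|I|-n/4,
\]
and the second inequality is strict if $|I|>n/2$. In particular, $|x_T|\le n/4$ and $L_{E,a}|_{\de_T}\in\cB_0$.
\end{lemma}

\begin{proof}
If $a,b\le n/4$, use $-a\le x_I\le b$. If $a,b>n/4$, use $b-n/2\le x_I\le|I|-a$.
\end{proof}

\section{Proof of Theorem \ref{explicit}}\label{proof}

\subsection{Exceptionality}
For a torus-invariant divisor $G$ on a smooth complete toric variety $X$, let $K(G)$ be the following simplicial complex. Its vertices are the invariant prime divisors with negative coefficient in $G$, and its faces are the sets of vertices that have a common point. For every line bundle $M$, one has \cite[Theorem 9.1.3]{CLS}
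\begin{equation}\label{cohomology}
H^p(X,M)=\bigoplus_{\cO(G)\cong M}\widetilde H^{p-1}(K(G),\CC),
\end{equation}
where the reduced cohomology of the empty complex is $\CC$, placed in degree $-1$.

\begin{prop}\label{lines}
Let $(E,a)$ and $(E',a')$ be balanced. Then $\RHom(L_{E',a'},L_{E,a})$ is concentrated in degree $0$. It equals $\CC$ if the two pairs coincide, and otherwise it vanishes unless $E\subsetneq E'$.
\end{prop}

\begin{proof}
Let $G=\sum\alpha_i\de_{i0}+\sum\beta_i\de_{i\infty}+\sum\gamma_T\de_T$ represent $L_{E,a}-L_{E',a'}$. Write $\alpha(I)=\sum_{i\in I}\alpha_i$, and likewise for $\beta$. Comparing coefficients in the basis of Lemma \ref{toric}(2), we find
\begin{equation}\label{coefficients}
\alpha(N)=a'-a,\qquad \alpha_i+\beta_i=\mathbf 1_{E'}(i)-\mathbf 1_E(i),\qquad \gamma_T=\alpha(T^c)-x_T^++(x'_T)^+ .
\end{equation}
It follows that, for all $I\subseteq N$ and all $T$,
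\begin{equation}\label{coefficients2}
\alpha(I^c)-\beta(I)=x_I-x'_I,\qquad \gamma_T=\beta(T)-x_T^-+(x'_T)^- .
\end{equation}

We claim that $K(G)$ is empty or contractible. Granting this, \eqref{cohomology} shows that there is no higher cohomology, and that $H^0$ has a basis indexed by the effective $G$. By \eqref{coefficients}, an effective $G$ can exist only if $E\subseteq E'$. If moreover $E=E'$, then all $\alpha_i$ and $\beta_i$ vanish, so $a=a'$ and $G=0$. Thus the claim implies the proposition.

To prove the claim, let $P=\{i:\beta_i<0\}$ and $Q=\{i:\alpha_i<0\}$. These sets are disjoint, since $\alpha_i+\beta_i\ge-1$. Applying $\sigma$ to $G$ exchanges $P$ with $Q$ and $T$ with $T^c$, and by Lemma \ref{symmetry} it preserves our hypotheses. We make three observations.
\begin{itemize}
\item[(a)] \emph{If $Q=\emptyset$, then $|P|\le n/2$.} Indeed, \eqref{coefficients2} gives $x_P-x'_P\ge|P|$, which for $|P|>n/2$ contradicts Lemma \ref{estimate}.
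\item[(b)] \emph{If $P\cap T=Q\cap T^c=\emptyset$, then $\gamma_T\ge0$.} Indeed, $\alpha(T^c)$ and $\beta(T)$ are nonnegative, and one of $x_T^+$, $x_T^-$ is zero.
\item[(c)] \emph{If $P=T$ or $Q=T^c$, then $\gamma_T<0$.} By symmetry we may assume $P=T$. Then $\gamma_T\le-n/2+n/4$ by \eqref{coefficients2} and Lemma \ref{estimate}.
\end{itemize}

For a set $S$, let $\Delta(S)$ be the complex of subsets of $S$ with fewer than $n/2$ elements. If $0<|S|<n/2$, it is a nonempty simplex, so its join with any complex is contractible. By Lemma \ref{toric}(1), $K(G)$ is obtained from the join $K_0=\Delta(P)*\Delta(Q)$ by attaching, for each $T$ with $\gamma_T<0$, a cone over the subcomplex
\[
K_T=\Delta(P\cap T)*\Delta(Q\cap T^c).
\]
Call $T$ \emph{special} if $(P,Q)$ is one of $(T,\emptyset)$, $(\emptyset,T^c)$, $(T,T^c)$. At most one $T$ is special.

Suppose that $\gamma_T<0$ and $K_T$ is not contractible. Then each of $P\cap T$ and $Q\cap T^c$ has $0$ or $n/2$ elements. By (b) and symmetry, we may assume $T\subseteq P$. Then $Q\subseteq T^c$, so $Q=T^c$ or $Q=\emptyset$. In both cases $P=T$, by disjointness or by (a), so $T$ is special. Therefore the cones for non-special $T$ are attached along contractible subcomplexes, and we may discard them without changing the homotopy type.

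If some $T$ is special, then $\gamma_T<0$ by (c), and $K_T=K_0$. What remains is then a cone. If no $T$ is special, what remains is $K_0$, and we may assume $|P|\ge|Q|$. If $Q\ne\emptyset$, then $0<|Q|<n/2$, as otherwise $P$ would be special. If $Q=\emptyset\ne P$, then $0<|P|<n/2$, by (a) and for the same reason. In both cases $K_0$ is contractible. Finally, if $P=Q=\emptyset$, then $K(G)$ is empty by (b).
\end{proof}

For even $n$ we have $s=n/2-1\ge n/4$. Recall that a line bundle $\cO(c,c')$ on $\PP^s\times\PP^s$ is acyclic (all its cohomology vanishes) if and only if $c$ or $c'$ lies in $[-s,-1]$.

\begin{lemma}\label{lefschetz}
Let $M\in\cB_k$ and $M'\in\cB_{k'}$ be distinct, of widths $w$ and $w'$. If $k>k'$, or if $k=k'$ and $w\le w'$, then $\RHom(M',M)=0$ on $\PP^s\times\PP^s$.
\end{lemma}

\begin{proof}
Let $d=k-k'\in[0,s]$. Up to switching the factors, $M-M'$ is
\[
\cO(w-w'-d,\,-d)\qquad\text{or}\qquad\cO(w-d,\,-w'-d).
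\]
If $d=0$, then $w-w'$, resp.\ $-w'$, lies in $[-s,-1]$ because $M\neq M'$. Let $d>0$. The first bundle is acyclic. So is the second, unless $w\ge d$ and $w'+d\ge n/2$. These inequalities force $w=w'=d=n/4$. But then $k\ge n/4$, and $\cB_k$ has no member of width $n/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}: exceptionality]
Proposition \ref{lines} takes care of the line bundles. Let $\iota\colon\de_T\to Z$ be the inclusion and let $M\in\cB_k$ with $k\ge1$. For balanced $(E,a)$, Lemmas \ref{estimate} and \ref{lefschetz} give
\[
\RHom(L_{E,a},\iota_*M)=\RHom_{\de_T}(L_{E,a}|_{\de_T},M)=0 .
\]
Sheaves on different $\de_T$ are orthogonal, as their supports are disjoint. For any line bundles $M,M'$ on $\de_T$, the standard triangle $M'(-\de_T)[1]\to L\iota^*\iota_*M'\to M'$ yields a triangle
\begin{equation}\label{triangle}
\RHom_{\de_T}(M',M)\to\RHom_Z(\iota_*M',\iota_*M)\to\RHom_{\de_T}(M'(1,1),M)[-1].
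\end{equation}
If $M\in\cB_k$ and $M'\in\cB_{k'}$ with $k\ge k'\ge1$, then $M'(1,1)\in\cB_{k'-1}$, so the third term vanishes by Lemma \ref{lefschetz}. The first term is $\CC$ if $M'=M$, and by the same lemma it vanishes if $M'$ comes after $M$.
\end{proof}

\subsection{Fullness}
If effective divisors $D_i$ $(i\in I)$ have no common point and $M$ is a line bundle, then the Koszul complex with terms $\bigoplus_{J\subseteq I,\,|J|=j}M(-\sum_{i\in J}D_i)$ is exact. Hence each of its two end terms is generated by the other terms. Put
\[
\tde_{i0}=\de_{i0}+\sum_{T\not\ni i}\de_T .
\]
By \eqref{relation}, this effective divisor has class $\psi+\de_{i\infty}$. It meets $\de_T$ only if $i\notin T$. So by Lemma \ref{toric}(1), each of the following families has no common point:
\[
\{\de_{i\infty}\}_{i\in I}\ \text{ for }|I|\ge n/2,\qquad
\{\tde_{i0}\}_{i\in I}\ \text{ for }|I|>n/2,\qquad
\{\de_{i\infty},\tde_{i0}\}.
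\]

\begin{lemma}\label{koszul}
The $R_{E,a}$ with $(E,a)$ balanced generate all line bundles $m\psi+\sum m_i\de_{i\infty}$ with $m,m_i\in\ZZ$.
\end{lemma}

\begin{proof}
We first generate every $R_{E,a}$, by induction on $|a-b|$. If $(E,a)$ is not balanced, exactly one line of the table below applies. It exhibits $R_{E,a}$ as an end term of an exact Koszul complex. The last column lists the triples $(E;a,b)$ of the bundles in the other terms, where $j=|J|\ge1$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ll|l|l}
\multicolumn{2}{c|}{\text{case}}&\text{divisors}&\text{other terms}\\ \hline
a\le n/4<b,&|E|\ge n/2&\de_{i\infty},\ i\in E&(E\setminus J;\ a,\ b-j)\\
a\le n/4<b,&|E|<n/2&\tde_{i0},\ i\notin E&(E\cup J;\ a+j,\ b)\\
b\le n/4<a,&|E|>n/2&\tde_{i0},\ i\in E&(E\setminus J;\ a-j,\ b)\\
b\le n/4<a,&|E|\le n/2&\de_{i\infty},\ i\notin E&(E\cup J;\ a,\ b+j)
\end{array}
\]
In each case the larger of $a,b$ decreases or the smaller one increases, while the other stays fixed. If the number that moves passes to the other side of $n/4$, the new pair is balanced. If it does not, $|a-b|$ drops. This completes the induction.

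We now have the required bundles for all $m$ and all $m_i\in\{-1,0\}$. The Koszul complex
\[
0\to M(-\psi-2\de_{i\infty})\to M(-\de_{i\infty})\oplus M(-\psi-\de_{i\infty})\to M\to0
\]
of $\{\de_{i\infty},\tde_{i0}\}$ extends the range of $m_i$ from two consecutive integers to all of $\ZZ$. Apply this for $i=1,\dots,n$ in turn.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}: fullness]
Let $\cC$ be the triangulated subcategory generated by the collection. It is invariant under $S_2\times S_n$. Being generated by an exceptional collection, it is admissible \cite{Bo}, hence closed under direct summands. An object right orthogonal to all line bundles is zero \cite[Corollary 3.19]{Hu}, so it suffices to show that $\cC$ contains every line bundle. For odd $n$ we have $L_{E,a}=R_{E,a}$, and this follows from Lemmas \ref{koszul} and \ref{toric}(2).

Let $n$ be even. By \emph{row $i$} we mean the set of sheaves $\cO_{\de_T}(-i,-j)$ for all $T$ and all $j\in\ZZ$. Its image under $\sigma$ is \emph{column $i$}. Any $s+1=n/2$ consecutive line bundles generate $D^b(\PP^s)$, and $S_n$ permutes the $\de_T$ transitively. So a row lies in $\cC$ as soon as $n/2$ consecutive members on a single $\de_T$ do, and likewise for columns.

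\smallskip
\emph{Step 1: $\cC$ contains row $i$ and column $i$ for $1\le i<n/4$, and all $\cO_{\de_T}(-i,-j)$ with $1\le i,j\le s$.}
If $1\le i<n/4$, then $\cO(-i,-j)\in\cB_{\max(i,j)}$ for the $n/2$ integers $j$ with $i-n/4\le j<i+n/4$. This gives the rows and columns. If $n/4\le i,j\le s$, then $|i-j|<n/4$, so again $\cO(-i,-j)\in\cB_{\max(i,j)}$.

\smallskip
\emph{Step 2: comparing $L_{E,a}$ and $R_{E,a}$.}
For any $(E,a)$, the quotient $R_{E,a}/L_{E,a}$ is a direct sum over those $T$ with $x_T>0$. By Lemma \ref{toric}(3), the summand for $T$ has a filtration with quotients
\begin{equation}\label{filtration}
L_{E,a}(i\de_T)|_{\de_T}=\cO_{\de_T}(-i,x_T-i),\qquad 1\le i\le x_T .
\end{equation}
This has the following consequence, whose last assertion also uses Step 1.
\begin{itemize}
\item[$(*)$] Suppose that $\cC$ contains rows $1,\dots,m-1$ and both $L_{E,a}$ and $R_{E,a}$, and that $x_T=m\ge1$ for some $T$. Then $\cO_{\de_T}(-m,0)\in\cC$. If $m\le s$, then $\cC$ contains row $m$.
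\end{itemize}

\smallskip
\emph{Step 3: $R_{E,a}\in\cC$ for all balanced $(E,a)$.}
By \eqref{filtration} and Lemma \ref{estimate}, it is enough that $\cC$ contain the rows $1\le i\le n/4$. After Step 1, only row $c=n/4$ is in question, and only when $c$ is an integer. Fix $T$. The pair $(E,c)$ is balanced for every $E\subseteq T$. If $E\ne T$, then $x_{T'}\le|E|-c<c$ for all $T'$, so $R_{E,c}\in\cC$ by \eqref{filtration}. The Koszul complex of $\{\de_{i\infty}\}_{i\in T}$ now gives $R_{T,c}\in\cC$. The pair $(T,c)$ has $x_T=c$, so $(*)$ gives row $c$.

\smallskip
\emph{Step 4: conclusion.}
By Step 3 and Lemma \ref{koszul}, $\cC$ contains all line bundles $m\psi+\sum m_i\de_{i\infty}$. In particular, for $m\ge1$ it contains both
\[
R_{\emptyset,-m}=m\psi\qquad\text{and}\qquad L_{\emptyset,-m}=m\psi-m\sum_T\de_T=\sigma(-m\psi).
\]
The pair $(\emptyset,-m)$ has $x_T=m$ for all $T$. Applying $(*)$ for $m=1,\dots,s+1$ in turn, we obtain rows $1,\dots,s$ and $s+1$ consecutive members of column $0$. So $\cC$ contains column $0$, and by symmetry row $0$. Rows $0,\dots,s$ generate all line bundles on every $\de_T$. Hence, for any line bundle $M$ on $Z$, we have $M\in\cC$ if and only if $M(-\de_T)\in\cC$. By Lemma \ref{toric}(2), $\cC$ contains every line bundle.
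\end{proof}

\begin{rmk}\label{compare}
Let $n$ be even. The torsion sheaves in \cite[Theorem 1.8]{CT} are the $\cO_{\de_T}(-i,-j)$ with $1\le i,j\le s$, together with $\cO_{\de_T}(-i,0)$ and $\cO_{\de_T}(0,-i)$ for $1\le i<n/4$. They are ordered by decreasing $i+j$. That list and ours are both contained in the set of sheaves described in Step 1, and both generate it. So they span the same subcategory.

Suppose $n\ge10$. Then the list of \cite{CT} contains the four sheaves in the cycle
\[
\cO_{\de_T}(0,-2)\rightsquigarrow\cO_{\de_T}(-s,-1)\rightsquigarrow\cO_{\de_T}(-2,0)\rightsquigarrow\cO_{\de_T}(-1,-s)\rightsquigarrow\cO_{\de_T}(0,-2),
\]
where $F\rightsquigarrow F'$ means $\RHom_Z(F,F')\ne0$. For the first arrow, $\cO(-s,1)$ is acyclic, so \eqref{triangle} gives $\operatorname{Ext}^{s+1}=H^s(\cO(-s-1,0))=\CC$. For the second, $\operatorname{Hom}=H^0(\cO(s-2,1))\ne0$. The other two follow by switching the factors. (All four agree with \cite[Lemma 4.9]{CT}.) Hence no ordering of that list is exceptional.

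Suppose $n\le8$. Each sheaf in the list is exceptional by \eqref{triangle}. Let $\cO_{\de_T}(-i,-j)$ precede $\cO_{\de_T}(-i',-j')$. Switching the factors if necessary, we have $i>i'$. The outer terms of \eqref{triangle} come from $\cO(i'-i,j'-j)$ and $\cO(i'-i-1,j'-j-1)$. The first is acyclic, and so is the second if $(i,i')\ne(s,0)$. If $(i,i')=(s,0)$, then $j'=1$ and $1\le j\le s$, so the second is again acyclic. Thus for $n\le8$, Theorem \ref{explicit} implies \cite[Theorem 1.8]{CT} exactly as stated there.
\end{rmk}

\end{document}
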